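\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rd}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.25}

\title{Prism Manifold Surgeries from Two Adjacent Strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballinger et al.\ restricted the prism manifolds arising from positive integral surgery on knots in $S^3$ to an explicit list, and Shang gave braids realizing every entry. We give a short, elementary proof that these braids have the stated surgeries. One criterion, applied to two adjacent strands, covers all the families and the sporadic knots, and one linking number formula identifies the resulting oriented manifold.
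\end{abstract}

\maketitle

\section{Introduction}

The realization problem for spherical three manifolds asks which of them arise by positive integral surgery on a knot in $S^3$. Greene \cite{JG} answered it for lens spaces, and Gu \cite{LG} for the tetrahedral, octahedral and icosahedral types. The other spherical manifolds are the prism manifolds. For coprime $p,q$, let $\PP(p,q)$ be the result of surgery on a $(-1)$-framed unknot and three of its meridians, the meridians having coefficients $-2,-2,-p/q$. For $p>1$ and $q\ne0$ this is the prism manifold with Seifert invariants
\[
(-1;(2,1),(2,1),(p,q)).
\]
We have $|H_1(\PP(p,q))|=4|q|$, $\PP(-p,-q)=\PP(p,q)$ and $-\PP(p,q)=\PP(p,-q)$.

Ballinger et al.\ \cite{B1,B2,B3} used changemaker lattices to list the prism manifolds that could be realizable. For the existence of the knots they relied on a forthcoming classification by Berge and Kang. Shang \cite{ZS} then found explicit braids and obtained the following theorem, which we reprove.

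\begin{Th}\label{main}
Positive integral surgery on some knot in $S^3$ produces the prism manifold $\PP(p,q)$ if and only if $(p,q)$ occurs in Table~\ref{list}. For each entry of the table, $4|q|$-surgery on the closure of the listed braid is $\PP(p,q)$.
\end{Th}

Necessity is the obstruction of Ballinger et al., which we quote, as Shang does. Our subject is the construction. The argument of \cite{ZS} shows, subfamily by subfamily, that the knots are primitive/Seifert-fibered in the sense of Dean \cite{JD}. It then finds $p$ from a theorem of Ni and Zhang \cite{NZ} and determinants of Burau matrices, and the sign of $q$ from the Casson--Walker invariant. The sporadic knots are checked by computer, and two further families are referred to earlier work.

We instead cut each knot at two adjacent strands. In one handlebody of a genus two splitting, the two resulting loops differ by the square of a basis element. This gives the Seifert fibration together with an explicit regular fiber, and the self-linking number of that fiber is $-p/q$. No Alexander polynomial, Casson--Walker invariant, Floer homology or computer calculation enters the construction.

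The braids and their Heegaard surfaces are Shang's, and words equivalent to most of those in Section~3 appear in \cite{ZS}. The method of reading such words, and the idea of finding the third multiplicity from a regular fiber, are Dean's. The sign of $q$ is read from the orbifold Euler number in \cite{B1}. The handlebody decomposition in Lemma~\ref{fiber} is that of the simple pairs of Tsutsumi and Valdez-S\'anchez \cite{YT,VS}, and the relation between self-linking and Euler number is classical. What we add is the two-strand criterion, the formula of Proposition~\ref{formula}, and their uniform application to the table.

\medskip
\textbf{Notations} Put $\delta_n=\s_1\cdots\s_{n-1}$ and $\bar\delta_n=\s_{n-1}\cdots\s_1$, where $\s_i$ is a positive crossing. Given integers $(B,k,r,a)$ with $1\le r\le B$, let $K$ be the closure of
\[
\delta_B^k\,\delta_r^a\quad(\text{the \emph{plain} case},\ \zeta=1)\qquad\text{or}\qquad
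\delta_B^k\,\bar\delta_r^{\,a}\quad(\text{the \emph{barred} case},\ \zeta=-1),
\]
and put $N=Bk+ra$. Number the strand positions $0,\dots,B-1$, and orient the strands so that $\delta_n$ moves position $i$ to $i+1$ modulo $n$. The positions $0,\dots,r-1$ form the \emph{window}. For a curve $K$ on the boundary of a handlebody $W$, we write $W[K]$ for $W$ with a 2-handle attached along $K$.

\medskip
\textbf{Organization} Section 2 lists the braids and explains how to read their words on a Heegaard surface. Section 3 gives the criterion and verifies it for every braid. Section 4 identifies the surgeries and proves Theorem~\ref{main}.

\section{The Braid Words}

Table~\ref{list} contains the data of \cite[Table 1]{ZS}. The superscript of a type is the sign of $q$. The types $\mathrm{Spor}^-$, $1B_2$, $3A$ and $5_*$ are barred, and the others are plain. In type $5_*$ the braid is just $\s_1^{p}$, and $a$ serves to fix the slope. In every row $N=4|q|$. The last column is explained below.

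The parameters are integers $s,t\ge0$, with the following changes: $s\ge1$ for $1A^-$, $2_1^+$, $4_1^-$; $s\ge2$ for $1A^+$; $t\ge1$ for $3A^+$; $s\ge-1$ and $t\ge1$ for $3B^-$; $(s,t)\ne(0,0)$ for $5_1^-$; and $s\ge-1$, $(s,t)\ne(-1,0)$ for $5_2^+$.

{\footnotesize
\begin{longtable}{l l l l l}
\caption{The prism manifolds and their braids}\label{list}\\
\hline
Type & $(B,k,r,a)$ & $p$ & $|q|$ & $\e,\ \tau$\\
\hline
\endfirsthead
\hline
Type & $(B,k,r,a)$ & $p$ & $|q|$ & $\e,\ \tau$\\
\hline
\endhead
$\mathrm{Spor}^-$ & $(18,7,3,-2)$ & $11$ & $30$ &\\
$\mathrm{Spor}^-$ & $(10,13,3,-2)$ & $17$ & $31$ &\\
$\mathrm{Spor}^-$ & $(18,9,13,2)$ & $13$ & $47$ &\\
$\mathrm{Spor}^-$ & $(14,19,5,-2)$ & $23$ & $64$ &\\
$\mathrm{Spor}^+$ & $(7,10,3,2)$ & $11$ & $19$ &\\
$\mathrm{Spor}^+$ & $(9,14,5,2)$ & $13$ & $34$ &\\
\hline
$1A^-$ & $(2s+3,4s+8,2,2)$ & $2s+5$ & $2s^2+7s+7$ & $\tau=2$\\
$1A^+\,\dagger$ & $(2s+1,4s,2,2)$ & $2s-1$ & $2s^2+s+1$ & $\tau=-2$\\
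$1B_1^-\,\dagger$ & $(8s+14,12s+20,4s+8,-2s-3)$ & $22s+39$ & $22s^2+75s+64$ & $\e=-1$\\
$1B_1^+\,\dagger$ & $(8s+10,12s+16,4s+4,-2s-3)$ & $22s+27$ & $22s^2+57s+37$ & $\e=1$\\
$1B_2^-$ & $(8s+14,12s+22,4s+8,-2s-3)$ & $22s+41$ & $22s^2+79s+71$ & $\e=-1$\\
$1B_2^+$ & $(8s+10,12s+14,4s+4,-2s-3)$ & $22s+25$ & $22s^2+53s+32$ & $\e=1$\\
\hline
$2_1^-$ & $(8s+14,tB+4s+6,8s+12,-1)$ & $(16s+30)t+8s+11$ & $(4s+7)^2t+8s^2+24s+18$ & $-1,\ t$\\
$2_1^+$ & $(8s+10,tB+4s+8,8s+8,-1)$ & $(16s+18)t+8s+13$ & $(4s+5)^2t+8s^2+24s+18$ & $1,\ t$\\
$2_2^-\,\dagger$ & $(8s+10,tB+4s+2,8s+8,1)$ & $(16s+18)t+8s+5$ & $(4s+5)^2t+8s^2+16s+7$ & $1,\ -t-1$\\
$2_2^+\,\dagger$ & $(8s+14,tB+4s+8,8s+12,1)$ & $(16s+30)t+8s+19$ & $(4s+7)^2t+8s^2+32s+31$ & $-1,\ -t-1$\\
\hline
$3A^-$ & $(4s+8,tB+2s+5,4s+8,2)$ & $(4s+8)t+2s+3$ & $(2s+4)^2t+2s^2+11s+14$ & $\tau=t$\\
$3A^+\,\dagger$ & $(4s+8,tB+6s+11,4s+8,-2)$ & $(4s+8)t+6s+13$ & $(2s+4)^2t+6s^2+21s+18$ & $\tau=-t-2$\\
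$3B^-$ & $(4s+10,tB+4s+8,4s+8,2s+5)$ & $(4s+10)t+6s+11$ & $(2s+5)^2t+6s^2+27s+30$ & $1,\ t$\\
$3B^+\,\dagger$ & $(4s+6,tB+4s+8,4s+4,-2s-3)$ & $(4s+6)t+2s+7$ & $(2s+3)^2t+2s^2+9s+9$ & $1,\ -t-2$\\
\hline
$4_1^-$ & $(8s+6,tB+8,8,1)$ & $2(2s+1)^2t+8s+3$ & $(4s+3)^2t+16s+14$ & $-1,\ t$\\
$4_1^+$ & $(8s+10,tB+8,8,-1)$ & $2(2s+3)^2t+8s+13$ & $(4s+5)^2t+16s+18$ & $1,\ t$\\
$4_2^-\,\dagger$ & $(8s+18,tB+8s+10,8,1)$ & $2(2s+5)^2t+8s^2+32s+29$ & $(4s+9)^2t+16s^2+56s+47$ & $1,\ -t-1$\\
$4_2^+\,\dagger$ & $(8s+14,tB+8s+6,8,-1)$ & $2(2s+3)^2t+8s^2+16s+7$ & $(4s+7)^2t+16s^2+40s+19$ & $-1,\ -t-1$\\
\hline
$5_1^-$ & $(4s+6,tB+4,4,-1)$ & $(4s^2+8s+2)t+4s+1$ & $(2s+3)^2t+4s+5$ & $1,\ t$\\
$5_1^+$ & $(4s+6,tB+4,4,1)$ & $(4s^2+16s+14)t+4s+11$ & $(2s+3)^2t+4s+7$ & $-1,\ t$\\
$5_2^-\,\dagger$ & $(4s+6,tB+4s+2,4,-1)$ & $(4s^2+16s+14)t+4s^2+12s+3$ & $(2s+3)^2t+4s^2+8s+2$ & $-1,\ -t-1$\\
$5_2^+\,\dagger$ & $(4s+10,tB+4s+6,4,1)$ & $(4s^2+16s+14)t+4s^2+12s+9$ & $(2s+5)^2t+4s^2+16s+16$ & $1,\ -t-1$\\
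$5_*^-$ & $(2,2s+3,1,2)$ & $2s+3$ & $s+2$ &\\
$5_*^+$ & $(2,2s+3,1,-2)$ & $2s+3$ & $s+1$ &\\
\hline
\end{longtable}
}

The following result is used only for the necessity in Theorem~\ref{main}. It is proved in \cite{B1} for $q<0$, in \cite{B2} for $q>p$, and in \cite{B3} for $0<q<p$. We state it in the parametrization of \cite{ZS}.

\begin{Th}[Ballinger et al.]\label{obstruction}
If a prism manifold $\PP(p,q)$ results from positive integral surgery on a knot in $S^3$, then $(p,q)$ occurs in Table~\ref{list}.
\end{Th}

\begin{Rem}\label{normal}
Replacing $(k,a)$ by $(-k,-a)$ inverts the braid up to conjugacy, so it mirrors $K$ and negates $N$. We make this replacement in the rows marked $\dagger$, and work with the mirrored braids until the final proof. Apart from Spor and $5_*$, the table then reduces to the following forms, with $\e=\pm1$ and $\tau$ as in its last column:
\[
\begin{array}{l|llll}
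1A & r=2 & B=2m+1 & k=\tau B+2 & a=\tau=\pm2\\
1B_1 & 4\mid r & B=2r+2\e & k=-2B+r & a=r/2+\e\\
1B_2 & 4\mid r & B=2r+2\e & k=B+r & a=-r/2-\e\\
2 & r=B-2 & B=2b,\ \ b\equiv\e\ (\mathrm{mod}\ 4) & k=(2\tau+1)b+2\e+1 & a=-1\\
3A & 4\mid r & B=r & k=\tau r+r/2+1 & a=2\\
3B & 4\mid r & B=r+2 & k=\tau B+r & a=r/2+1\\
4 & r=8 & B=mr+2\e & k=\tau B+r & a=-\e\\
5 & r=4 & B=mr+2\e & k=\tau B+r & a=-\e
\end{array}
\]
\end{Rem}

We now place $K$ on a genus two surface, following \cite{JD,ZS}. The braid $\delta_B$ passes one strand over all the others. Hence the closure of $\delta_B^k$ lies on the boundary of an unknotted solid torus $U$, with the $B$ positions on the underside and the overpassing strand running across the top. Add a short unknotted tube to $\partial U$ along the window. Send the $r$ strands of the window along the tube, and turn them $a/r$ times around it. If the tube is attached outside $U$, the strands lie on its underside and this inserts $\delta_r^a$. If it is drilled inside $U$, they lie on its upper side and this inserts $\bar\delta_r^{\,a}$, because $\bar\delta_r$ passes one strand under the others. In either case $K$ lies on a Heegaard surface $\Sigma$, the connected sum of two standard tori.

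We record a path on $\Sigma$ by four letters: $x$ for a trip along $U$, $x'$ for a turn around $U$, $y$ for a passage along the tube, and $y'$ for a turn around the tube. Turns count positively in the direction of the positive braid. The letters record crossings with meridian disks of the two handlebodies, whose fundamental groups are
\[
\langle x,y\rangle\text{ and }\langle x',y'\rangle\text{ in the plain case},\qquad
\langle x,y'\rangle\text{ and }\langle x',y\rangle\text{ in the barred case}.
\]
To read a loop in one handlebody, delete the two letters of the other. We write a class in $H_1(\Sigma)$ as its vector of exponent sums in $x,x',y,y'$, so $[K]=(B,k,r,a)$. By construction, the strands of $K$ obey two rules, in which $n$ is the unique integer giving a position in the stated range:
\begin{equation}\label{rules}
\begin{array}{lll}
\text{a trip along $U$:} & i\mapsto i+k-nB\in[0,B), & \text{reading } xx'^{\,n};\\
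\text{the tube, if $i<r$:} & i\mapsto i+\zeta(a-nr)\in[0,r), & \text{reading } yy'^{\,n}.
\end{array}
\end{equation}

\begin{Lem}\label{linking}
A simple closed curve on $\Sigma$ of class $(g_1,g_2,g_3,g_4)$ has surface slope $g_1g_2+g_3g_4$. In particular $K$ has surface slope $N$. The loops $x,x',y,y'$, taken in the interiors of their handlebodies, link $K$ respectively $k,B,a,r$ times.
\end{Lem}

\begin{proof}
The loops $x,x'$ and $y,y'$ form two positive Hopf links in disjoint balls. Push the curves in question into opposite handlebodies and expand their linking number bilinearly.
\end{proof}

\section{Primitive/Seifert-Fibered Knots}

A curve on the boundary of a genus two handlebody $W$ is \emph{primitive} if it represents a member of a basis of $\pi_1(W)$. We use two standard facts \cite[Lemmas 2.1 and 2.2]{JD}. If $S^3=W\cup_\Sigma W'$, then surgery on $K\subset\Sigma$ at the surface slope is $W[K]\cup W'[K]$. If $K$ is primitive in $W$, then $W[K]$ is a solid torus.

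Let $\alpha\subset\Sigma$ be a short arc joining two adjacent, coherently oriented strands of a knot $K\subset\Sigma$. Its endpoints cut $K$ into two arcs. Shrinking $\alpha$ to a base point turns these into loops $K_1,K_2$, with $K=K_1K_2$. Put
\[
g=[K_2]-[K_1]\in H_1(\Sigma).
\]

\begin{Def}
We call $\alpha$ a \emph{prism arc} if the handlebodies can be named $W,W'$ so that
\begin{enumerate}
\item $\pi_1(W)$ has a basis $\{K_1,u\}$ with $K_2=K_1u^2$, and
\item $K$ is primitive in $W'$.
\end{enumerate}
In (1) we may equally well require $K_2=u^2K_1$, by conjugating $u$ by $K_1$.
\end{Def}

\begin{Lem}\label{fiber}
If $\alpha$ is a prism arc, then $W[K]$ is Seifert-fibered over the disk with two exceptional fibers, both of multiplicity $2$. A regular fiber is obtained by pushing a simple closed curve of class $g$ from $\Sigma$ into $W$, and the fibration gives it the surface framing.
\end{Lem}

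\begin{proof}
A regular neighborhood $S$ of $K\cup\alpha$ in $\Sigma$ is a once-punctured torus. Prolong $\alpha$ across both strands to a properly embedded arc $\beta\subset S$. Cutting $S$ along $\beta$ leaves an annulus whose core $\gamma$ represents $K_1^{-1}K_2$. Thus $[\gamma]=g$, and $\gamma=u^2$ in $\pi_1(W)$. The surface $S$ collapses onto a wedge of two circles, $K_1$ and $\gamma$, in such a way that $\beta$ is the preimage of a point of $K_1$.

Let $R$ be a wedge of two circles, and let $\varphi\colon W\to R$ be a homotopy equivalence taking $K_1$ and $u$ to these circles. Since $R$ is aspherical, we may arrange that $\varphi|_S$ is the collapse above, followed by the map sending $K_1$ once around the first circle and $\gamma$ twice around the second. Then $\beta=S\cap\varphi^{-1}(z)$ for a point $z$ of the first circle. Make $\varphi|_\Sigma$ transverse to $z$, keeping it fixed on $S$. The component of $\Sigma\cap\varphi^{-1}(z)$ containing $\beta$ is a simple closed curve on which $\varphi$ is constant, so it is null-homotopic in $W$. By Dehn's lemma it bounds a disk $D\subset W$, and $D\cap S=\beta$.

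The loop $K_1$ crosses $D$ once, so cutting $W$ along $D$ gives a solid torus $V$. The curve $\gamma$ lies on $\partial V$. It winds twice around $V$, because $H_1(V)$ is a direct summand of $H_1(W)$ and $\gamma$ is twice the primitive class $u$. The cut surface $S$ and the two copies of $D$ together form an annulus $A\subset\partial V$ with core $\gamma$. Let $X$ be the union of a collar $A\times I\subset V$ and the 1-handle $D\times I$. Then
\[
W=V_0\cup_{A_0}X,
\]
where $V_0\cong V$ is the rest of $V$, and $A_0$ is a copy of $A$ pushed into $W$.

Now $X$ is a handlebody with basis $\{K_1,\gamma\}$, and $K=K_1^2\gamma$ lies on $\partial X\setminus A_0$. This word is primitive, so $X[K]$ is a solid torus. Its fundamental group is generated by $K_1$, and $\gamma=K_1^{-2}$ in it. Hence $W[K]=V_0\cup_{A_0}X[K]$ consists of two solid tori glued along an annulus that winds twice around each. Fiber both by curves parallel to the core of $A_0$. That core is a regular fiber, and its fiber framing is given by $A_0$, which is parallel to $\Sigma$ along $\gamma$.
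\end{proof}

We now find a prism arc for each braid. In every case the two arcs exhibited make $B$ trips along $U$ in total, which also shows that the closed braid is a knot. The resulting $u$ and $g$ are collected in Table~\ref{data}.

\begin{Prop}\label{rotation}
The knots of types $1B$, $3A$, $3B$, $4$ and $5$ have prism arcs.
\end{Prop}

\begin{proof}
Except in type $3A$, we have $B=mr+2\e$ and $k=\tau B+r$; here $(m,\tau)=(2,-2)$ in type $1B_1$, $(m,\tau)=(2,1)$ in type $1B_2$, and $m=\e=1$ in type $3B$. A strand leaving the window at $i$ advances by $r$ on each trip, and first returns when it passes $B$. This takes $m$ trips, with two exceptions: $i=0,1$ need $m+1$ trips if $\e=1$, and $i=r-2,r-1$ need $m-1$ trips if $\e=-1$. If $\e=-1$, renumber the window by $i\mapsto r-1-i$. For either sign, a strand then alternates between two moves on $\{0,\dots,r-1\}$:
\begin{itemize}
\item $i\mapsto i-2$ modulo $r$, reading $e=x^mx'^{\,m\tau+1}$ if $i\ge2$, and $e_*=x^{m+\e}x'^{\,(m+\e)\tau+1}$ if $i=0,1$;
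\item $i\mapsto i+\rho$ modulo $r$, reading a word $h$ if $i+\rho<r$, and a word $h_*$ otherwise.
\end{itemize}
The second move is the tube, so $\rho\equiv\e\zeta a$ modulo $r$. Thus $\rho=7$ in type $4$, and $\rho=r/2+1$ in the other types. Type $3A$ has the same two moves with $\rho=r/2+1$, but there the first is the tube, with $e=y$ and $e_*=yy'$, and the second is the trip along $U$. Let $\alpha$ join positions $0$ and $1$ just before the first move.

\emph{Types $1B$, $3A$, $3B$, $5$.} Write $r=4j$, and put $E=e_*h_*$ and $G=eheh_*$. The strands at $0$ and $1$ read $E$ and arrive at $2j-1$ and $2j$. A strand at $i$, with $2\le i\le 2j$, reads $G$ and arrives at $i-2$:
\[
i\xrightarrow{\ e\ }i-2\xrightarrow{\ h\ }i+2j-1\xrightarrow{\ e\ }i+2j-3\xrightarrow{\ h_*\ }i-2 .
\]
Therefore
\[
K_1=EG^{j-1},\qquad K_2=K_1G,\qquad g=2[e]+[h]+[h_*].
\]
Condition (1) holds if $G=u^2$ in $W$ and $\{E,u\}$ is a basis. Since $K=K_1^2G$, condition (2) holds if $\{E,G\}$ is a basis of $\pi_1(W')$. The rules \eqref{rules} give the following words, where $W$ is the handlebody containing the letters of $u$.
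\[
\begin{array}{l|ll|ll|ll}
 & h & h_* & u & E\text{ in }W & E\text{ in }W' & G\text{ in }W'\\ \hline
1B_1,\ \e=1 & y & yy' & x^2y & xu & x'^{-5}y' & x'^{-1}E\\
1B_1,\ \e=-1 & yy' & y & x^2y & x^{-1}u & x'^{-1} & x'^{-3}y'x'^{-3}\\
1B_2,\ \e=1 & y & yy'^{-1} & x'^3y & x'u & x^3y'^{-1} & xE\\
1B_2,\ \e=-1 & yy'^{-1} & y & x'^3y & x'^{-1}u & x & x^2y'^{-1}x^2\\
3A & xx'^{\,\tau} & xx'^{\,\tau+1} & x & y'u & yx'^{\,\tau+1} & Ex'^{-1}E\\
3B & y & yy' & xy & xu & x'^{\,2\tau+1}y' & x'E\\
5 & yy'^{-\e} & y & x^my & x^{\e}u & &
\end{array}
\]
In each row $G=u^2$ in $W$, and the displayed pairs are bases. In type $5$, condition (2) holds because $y'^{\pm1}$ occurs just once in $K$.

\emph{Type $4$.} Here $h$, $h_*$ and $u$ are as in type $5$. The two moves together subtract $3$ modulo $8$, so the two arcs visit $1,6,3,0$ and $0,5,2,7,4,1$. They read
\[
K_1=e_*h_*(eh_*)^2,\qquad K_2=e_*h_*\,eh_*\,eh\,(eh_*)^2 .
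\]
In $\langle x,y\rangle$ these are $x^\e u^3$ and $x^\e u^5$, which gives (1). The single occurrence of $y'^{\pm1}$ gives (2). Again $g=2[e]+[h]+[h_*]$.
\end{proof}

\begin{Prop}\label{two}
The knots of type $2$ have prism arcs.
\end{Prop}

\begin{proof}
Observe the strands just before the tube, and let $\alpha$ join the two positions $r\equiv-2$ and $r+1\equiv-1$ outside the window. One circuit of the braid adds $k-1$ to the position modulo $B$, except that strands at $-2,-1,0$ move as if they had started at $-1,0,-2$ respectively. The number $\kappa=(b+\e)/2$ is odd, so
\[
\kappa(k-1)=\kappa(2\tau+1)b+\e b+1\equiv1\pmod{2b}.
\]
Repeatedly adding $k-1$ therefore leads from $-2$ to $-1$ in $\kappa$ steps, on to $0$ in $\kappa$ steps, and back to $-2$ in $B-2\kappa$ steps. So the arc of $K$ from $-1$ to $-2$ makes $B-2\kappa=b-\e$ trips. The arc from $-2$ to $-1$ makes $2\kappa=b+\e$ trips and passes through $0$, where it reads the only $y'^{-1}$ of $K$. This gives (2). In $\langle x,y\rangle$ the shorter arc is $K_1=x(yx)^{b-2}$ and the longer is $K_2=x(yx)^b$, which gives (1) with $u=yx$.

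It follows that $g=(2,g_2,2,-\e)$ for some $g_2$. The arcs $K_2$ and $K_1$ change the position by $\e$ and $-\e$. Summing the displacements in \eqref{rules} gives $2k-g_2B-2+\e r=2\e$, so $g_2=2\tau+1+\e$.
\end{proof}

\begin{Prop}\label{small}
The knots of types Spor, $1A$ and $5_*$ have prism arcs.
\end{Prop}

\begin{proof}
For Spor and $1A$, let $\alpha$ join positions $0,1$ just after the tube, or positions $11,12$ when $r=13$. The successive positions of the two arcs just after the tube are
\[
\begin{array}{l|ll}
 & K_1 & K_2\\ \hline
r=2 & 1,0 & 0,1\\
r=3 & 0,1 & 1,2,0\\
r=5 & 0,3,1 & 1,4,2,0\\
r=13 & 11,0,7,5,3,10,12 & 12,1,8,6,4,2,9,11.
\end{array}
\]
Abbreviate $x^{n_1}x'^{\,n_2}yy'^{\,n_3}$ to $\rd{n_1,n_2,n_3}$. By \eqref{rules}, the arcs read as follows.
{\small
\[
\begin{array}{l|ll}
 & K_1 & K_2\\ \hline
1A & \rd{m,m\tau+1,\tau/2} & \rd{m+1,(m+1)\tau+1,\tau/2}\\
(18,7,3,-2) & \rd{8,3,-1} & \rd{5,2,0}\rd{5,2,-1}\\
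(10,13,3,-2) & \rd{4,5,-1} & \rd{3,4,0}\rd{3,4,-1}\\
(18,9,13,2) & \rd{1,1,0}\rd{1,0,0}\rd{2,1,0}^2\rd{1,0,0}\rd{1,1,1} & \rd{1,1,0}\rd{1,0,0}\rd{2,1,0}^3\rd{1,0,0}\rd{1,1,1}\\
(14,19,5,-2) & \rd{3,4,0}\rd{3,4,-1} & \rd{3,4,0}\rd{2,3,0}\rd{3,4,-1}\\
(7,10,3,2) & \rd{3,4,1} & \rd{2,3,0}\rd{2,3,1}\\
(9,14,5,2) & \rd{2,3,0}\rd{2,3,1} & \rd{2,3,0}\rd{1,2,0}\rd{2,3,1}
\end{array}
\]
}%
Let $W$ be the handlebody with the letter $y'$. Take $u=x$ for $\mathrm{Spor}^-$, $u=x'$ for $\mathrm{Spor}^+$, and $u=x'^{\,\tau/2}$ for $1A$. In $W$ the loop $K_1$ is a power of $u$ times $y'^{\pm1}$, and $K_2=u^2K_1$. This gives (1). Call the letters of $W'$ $z$ and $y$. For $r\ne13$ the knot is conjugate to $z^{\pm1}(z^ny)^r$ for some $n$. For $r=13$ it is conjugate to $v(yv^2)^4$ with $v=zy$. These words are primitive, since $\{z,z^ny\}$ and $\{v,yv^2\}$ are bases.

For $5_*$, let $\alpha$ join the two strands just before the tube. Then $K_1=xx'^{\,(k+1)/2}$ and $K_2=yy'^{\,a}xx'^{\,(k-1)/2}$. Condition (1) holds in $\langle x,y'\rangle$ with $u=y'^{\,a/2}$, and (2) holds because $y$ occurs once.
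\end{proof}

\section{Multiplicity and Sign of the Third Exceptional Fiber}

\begin{Prop}\label{formula}
Suppose that $K\subset\Sigma$ has a prism arc and surface slope $N\ne0$. Put $\ell=\lk(u,K)$, and let $2c$ be the surface slope of a simple closed curve of class $g$. Then $N$-surgery on $K$ is the oriented manifold
\[
\PP(d,N/4),\qquad\text{where}\quad d=\ell^2-\tfrac12Nc .
\]
\end{Prop}

\begin{proof}
The surgered manifold is $M=W[K]\cup W'[K]$, and $W'[K]$ is a solid torus. By Lemma~\ref{fiber}, $M$ is a Dehn filling of the Seifert-fibered space over the disk with multiplicities $2,2$. This space is the complement of a regular fiber in $(-1;(2,1),(2,1))$. Hence $M=\PP(p,q)$ for some coprime integers $p,q$, which for now are unrestricted, and $4|q|=|H_1(M)|=|N|$. In the defining surgery diagram, a regular fiber $f$ of $W[K]$ is a fourth meridian of the central unknot, and its fiber framing is $0$.

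We compute the rational self-linking number of $f$ in $M$ in two ways. Recall the standard rule: surgery on a link with nonsingular linking matrix $\Lambda$, having the surgery coefficients on its diagonal, lowers the self-linking number of a framed knot by $w^{T}\Lambda^{-1}w$, where $w$ is its vector of linking numbers with the link. For the diagram of $\PP(p,q)$ we have $\det\Lambda=-4$, and the cofactor of the central unknot is $-4p/q$. So the self-linking number is $-p/q$. On the other hand, by Lemma~\ref{fiber} the curve $f\subset S^3\setminus K$ has framing $2c$. It is homologous to $2u$ in $W$, so it links $K$ exactly $2\ell$ times. Therefore
\[
-\frac pq=2c-\frac{(2\ell)^2}{N}=-\frac{d}{N/4}.
\]
Together with $|q|=|N|/4$, this gives $(p,q)=\pm(d,N/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Theorem~\ref{obstruction}. For sufficiency, Propositions~\ref{rotation}--\ref{small} provide a prism arc for each braid, and with it $u$ and $g$. Lemma~\ref{linking} then gives $\ell$ and $c$. These are listed in Table~\ref{data}, together with $d=\ell^2-Nc/2$.

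{\small
\begin{longtable}{l l l l l l}
\caption{The regular fiber and the value of $d$}\label{data}\\
\hline
Type & $u$ & $g$ & $\ell$ & $c$ & $d$\\
\hline
\endfirsthead
\hline
Type & $u$ & $g$ & $\ell$ & $c$ & $d$\\
\hline
\endhead
$(18,7,3,-2)$ & $x$ & $(2,1,1,0)$ & $7$ & $1$ & $49-60=-11$\\
$(10,13,3,-2)$ & $x$ & $(2,3,1,0)$ & $13$ & $3$ & $169-186=-17$\\
$(18,9,13,2)$ & $x$ & $(2,1,1,0)$ & $9$ & $1$ & $81-94=-13$\\
$(14,19,5,-2)$ & $x$ & $(2,3,1,0)$ & $19$ & $3$ & $361-384=-23$\\
$(7,10,3,2)$ & $x'$ & $(1,2,1,0)$ & $7$ & $1$ & $49-38=11$\\
$(9,14,5,2)$ & $x'$ & $(1,2,1,0)$ & $9$ & $1$ & $81-68=13$\\
\hline
$1A$ & $x'^{\,\tau/2}$ & $(1,\tau,0,0)$ & $\tau B/2$ & $\tau/2$ & $-\tau B/2-2$\\
$1B_1$ & $x^2y$ & $(4,-6,2,1)$ & $2k+a$ & $-11$ & $11\e r/2+5$\\
$1B_2$ & $x'^3y$ & $(4,6,2,-1)$ & $3B+a$ & $11$ & $11\e r/2+3$\\
$2$ & $yx$ & $(2,2\tau+1+\e,2,-\e)$ & $k-1$ & $2\tau+1$ & $(2\tau+1)(\e B-1)+4$\\
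$3A$ & $x$ & $(2,2\tau+1,2,0)$ & $k$ & $2\tau+1$ & $2-k$\\
$3B$ & $xy$ & $(2,2\tau+2,2,1)$ & $k+a$ & $2\tau+3$ & $2-k-a$\\
$4$ & $x^my$ & $(2m,2m\tau+2,2,-\e)$ & $mk-\e$ & $2m(m\tau+1)-\e$ & $2\e\tau(2m+\e)^2+8\e m+5$\\
$5$ & $x^my$ & $(2m,2m\tau+2,2,-\e)$ & $mk-\e$ & $2m(m\tau+1)-\e$ & $-\e\tau(4m^2-2)-4\e m+3$\\
$5_*$ & $y'^{\,a/2}$ & $(0,-1,1,a)$ & $a/2$ & $a/2$ & $-ak/2$\\
\hline
\end{longtable}
}

For the infinite families, the last column follows by expansion from these identities, which come from Remark~\ref{normal} and $N=Bk+ra$:
\[
\begin{array}{lll}
1A: & \tau^2=4, & N=\tau B^2+2B+2\tau;\\
1B_1: & \ell=-(11r/2+7\e), & N=-(11r^2/2+13\e r+8);\\
1B_2: & \ell=11r/2+5\e, & N=11r^2/2+9\e r+4;\\
2: & \ell=cb+2\e, & N=2b\ell+2;\\
3A: & cr=2(\ell-1), & N=r(\ell+2);\\
3B: & ca=\ell+2, & N=2a(\ell-1);\\
4,\ 5: & \ell=mB\tau+mr-\e, & N=B^2\tau+r(B-\e);\\
5_*: & a^2=4, & N=2k+a.
\end{array}
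\]

In an unmarked row of Table~\ref{list} we have $N=4|q|$, and Proposition~\ref{formula} shows that the surgery is $\PP(d,|q|)$. In a row marked $\dagger$, it shows that $-4|q|$-surgery on the mirror image is $\PP(d,-|q|)$. Reversing orientation, $4|q|$-surgery on the listed knot is again $\PP(d,|q|)$.

Finally, substitute the parameters of each row of Table~\ref{list} into the last column of Table~\ref{data}, negating $k$ and $a$ in the rows marked $\dagger$. This gives $d=p$ in the rows with superscript $+$, and $d=-p$ in the rows with superscript $-$. For example, $5_1^+$ has $\e=-1$, $m=s+2$ and $\tau=t$, so $d=(4s^2+16s+14)t+4s+11$. In both cases $\PP(d,|q|)=\PP(p,q)$.
\end{proof}

\end{document}
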